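\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\allowdisplaybreaks

\title{Normality of $\beta$-expansions forces uniform distribution only in Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
A theorem of Bertrand-Mathis says that if $\beta$ is a Pisot number and the $\beta$-expansion of $x$ is normal, then $(\beta^n x)$ is uniformly distributed modulo $1$. We show that this fails for every other base $\beta>1$, and continues to fail when $(\beta^n)$ is replaced by any lacunary sequence. We also find all pairs of real numbers $\alpha,\beta>1$ for which normality in base $\beta$ forces $(\alpha^n x)$ to be uniformly distributed. For each remaining pair, the counterexamples form a set of Hausdorff dimension $1$.
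\end{abstract}

\maketitle

\section{Introduction}

There are two familiar ways to say that a number $x\in[0,1)$ is normal to base $10$. One can ask that each string of $k$ digits occur in its decimal expansion with limiting frequency $10^{-k}$, or one can ask that the sequence $(10^n x)$ be uniformly distributed modulo $1$. Wall \cite{Wall} proved that the two conditions agree in every integer base.

Both conditions make sense in any real base $\beta>1$, but they then concern different sequences. The $\beta$-expansion
\[
x=\sum_{n\ge 1}\frac{a_n}{\beta^n},\qquad a_n=\lfloor \beta T^{n-1}x\rfloor ,
\]
comes from the map $Tx=\beta x-\lfloor\beta x\rfloor$, which reduces modulo $1$ after each multiplication, whereas $\beta^n x$ is reduced only once. R\'enyi \cite{Renyi} showed that $T$ preserves a unique probability measure $\mu$ equivalent to Lebesgue measure on $[0,1)$, now called the Parry measure, and that $\mu$ is ergodic. For a string $s=[c_1,\dots,c_k]$, let $C_s$ be the set of points whose expansion begins with $s$. We call $x$ \emph{$\beta$-normal} if
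\[
\lim_{N\to\infty}\frac{\#\{0\le n<N: T^nx\in C_s\}}{N}=\mu(C_s)
\]
for every $s$. For $\alpha,\beta>1$ we put
\begin{align*}
\mathcal N(\beta)&=\{x\in[0,1): x\text{ is $\beta$-normal}\},\\
\mathcal U(\alpha)&=\{x\in[0,1): (\alpha^nx)\text{ is uniformly distributed modulo }1\}.
\end{align*}
Each set has full Lebesgue measure, the first by the ergodic theorem and the second by Weyl's metric theorem (see \cite[Chapter 1]{Bugeaud}).

Recall that a Pisot number is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disc. The integers $2,3,\dots$ are included. In the late 1970s, Bertrand-Mathis extended one half of Wall's result by showing that $\mathcal N(\beta)\subset\mathcal U(\beta)$ whenever $\beta$ is a Pisot number (see \cite{BM86,BM96}). This is a standard way to pass from digits to uniform distribution. Hochman and Shmerkin \cite{HS} use it for typical points of fractal measures, and Almarza and Figueira \cite{AF} use it for polynomial time random numbers. It leaves open whether the inclusion holds in any other base. We are not aware of a non-Pisot base, even $3/2$ or a Salem number, for which this had been decided.

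More is known about comparisons within one family. For integer bases, Cassels \cite{Cassels} and Schmidt \cite{Schmidt} showed that normality passes from one base to another only when the two have a common power. Inclusions among the sets $\mathcal U(\alpha)$ were studied by Brown, Moran and Pollington \cite{BMPo,MP}. For multiplicatively independent Pisot bases, see \cite{BM95,HS}.

Our main result decides every inclusion of the form $\mathcal N(\beta)\subset\mathcal U(\alpha)$.

\begin{thm}\label{thm:main}
Let $\alpha,\beta>1$ be real numbers. Then $\mathcal N(\beta)\subset\mathcal U(\alpha)$ if and only if
\begin{equation}\label{eq:condition}
\beta\text{ is a Pisot number},\qquad \alpha\in\mathbb Q(\beta),\qquad\text{and}\qquad \frac{\log\alpha}{\log\beta}\in\mathbb Q.
\end{equation}
If \eqref{eq:condition} fails, then $\mathcal N(\beta)\setminus\mathcal U(\alpha)$ has Hausdorff dimension $1$. In particular, $\mathcal N(\beta)\subset\mathcal U(\beta)$ if and only if $\beta$ is a Pisot number.
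\end{thm}

In a non-Pisot base one might hope to rescue the implication by using a better sequence, such as $c\beta^n$, $\lfloor\beta^n\rfloor$, or a linear recurrence attached to $\beta$. This cannot be done.

\begin{thm}\label{thm:lacunary}
Suppose that $\beta>1$ is not a Pisot number, and let $(\lambda_n)$ be positive real numbers with $\inf_n\lambda_{n+1}/\lambda_n>1$. Then the set of $\beta$-normal $x$ for which $(\lambda_nx)$ is not uniformly distributed modulo $1$ has Hausdorff dimension $1$.
\end{thm}

The sufficiency of \eqref{eq:condition} is a mild extension of the theorem of Bertrand-Mathis, and we include its short proof for completeness. The new part of Theorem \ref{thm:main} is the necessity. We make no Diophantine assumption on $\alpha$ or $\beta$, and none on the expansion of $1$. The opposite inclusion also fails when $\beta$ is not a Pisot number, for a much simpler reason (Remark \ref{rem:reverse}). So in these bases neither notion of normality implies the other.

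\subsection{The idea and plan of the proof}

In base $10$, the first $n$ digits of $x$ have no effect on $10^nx$ modulo $1$. In base $\beta$, the digit $a_i$ contributes $a_i\beta^{n-i}$ to $\beta^nx$. If $\beta$ is a Pisot number, this contribution is very close to an integer once $i$ is well below $n$, and so only the digits near position $n$ matter. In other bases the early digits are not forgotten. Their total contribution is a phase that one can compute from the whole past of the expansion, but that should be invisible in any window of bounded length.

We will therefore choose digits at random and let this phase slightly bias the next few digits, in such a way that $\beta^nx$ leans toward the integers. The resulting measure is a kind of Riesz product, a tool used to separate different notions of normality in \cite{BMPe,BMPo,MP}.

The danger is that the bias feeds back into the phase and makes it predictable, which would spoil the digit frequencies. Our only arithmetic input is Pisot's theorem, which gives no rate, so we cannot treat the bias as an error term. Instead we apply it to the \emph{product of two} fair signs. Two unbiased signs multiply a Fourier coefficient by a factor $\cos y\cos y'$, and a bias of strength $r<1$ brings in new coefficients with total weight at most $r|\sin y\sin y'|$. Now
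\begin{equation}\label{eq:amgm}
|\cos y\cos y'|\le 1-S\quad\text{and}\quad|\sin y\sin y'|\le S,\qquad\text{where } S=\frac{\sin^2y+\sin^2y'}{2}.
\end{equation}
So the bias gives back at most the fraction $r$ of what has been lost, however slowly the loss takes place. A single sign would not do, since $|\cos y|+r|\sin y|>1$ for small $y\ne0$.

In Section \ref{sec:blocks} we cut $\beta$-expansions into independent blocks, and in Section \ref{sec:measure} we build the biased measure. Section \ref{sec:phase} contains the main estimate, Theorem \ref{thm:phase}. From it we deduce in Section \ref{sec:typical} that typical points are $\beta$-normal while their Weyl sums are biased. Section \ref{sec:proof} completes the proofs.

\subsection{Notation and conventions}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. For a measure $\nu$ we put $\widehat\nu(\omega)=\int e(\omega x)\,d\nu(x)$. Implied constants may depend on $\beta$ and on the other data fixed at that point in the argument.

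A string $s=[c_1,\dots,c_k]$ has length $|s|=k$ and value $v(s)=\sum_ic_i\beta^{-i}$, and $ss'$ denotes concatenation. We let $x_m=\sum_{i\le m}a_i\beta^{-i}$ be the value of the first $m$ digits of $x$. The string $s$ is \emph{full} if $C_s=[v(s),v(s)+\beta^{-|s|})$. In that case $T^{|s|}$ maps $C_s$ affinely onto $[0,1)$, so a concatenation of full strings is full.

We use Pisot's theorem in the following form (see \cite[Chapter I]{Salem}): if $t\ne0$ is real and $\sum_{k\ge1}\|t\beta^k\|^2<\infty$, then $\beta$ is a Pisot number and $t\in\mathbb Q(\beta)$.

We also use the following fact. If $(\mathcal G_n)$ is a filtration, $c\ge1$ is an integer, and $Y_n$ are uniformly bounded random variables with $Y_n$ measurable for $\mathcal G_{n+c}$, then
\begin{equation}\label{eq:lln}
\frac1N\sum_{n\le N}\bigl(Y_n-\mathbb E[Y_n\mid\mathcal G_n]\bigr)\to0\qquad\text{almost surely.}
\end{equation}
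Indeed, along each residue class modulo $c$ the summands are bounded martingale differences. This way of studying typical orbits is also used in \cite[Section 2]{HS}.

\section{Cutting expansions into blocks}\label{sec:blocks}

The digits of a random number are usually not independent, but they can be grouped into full strings that are. This decomposition is well known (see \cite{DKS}). We need a version with four distinguished strings.

\begin{lem}\label{lem:blocks}
There is a countable set $W$ of non-empty full strings with the following properties.
\begin{enumerate}
\item The sets $C_w$, $w\in W$, partition $[0,1)$, and their closures lie in $[0,1)$.
\item We have $[0]\in W$ and $\sum_{w\in W}|w|\beta^{-|w|}<\infty$.
\item There are four distinct strings $w_{\xi,\xi'}\in W$, indexed by $\xi,\xi'\in\{1,-1\}$, that have a common length $\ell>1$ and satisfy
\[
v(w_{\xi,\xi'})=v_*+\xi\theta+\xi'\theta'
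\]
for a real number $v_*$ and positive numbers $\theta,\theta'\in\mathbb Q(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t_0=1$, $d_k=\lceil\beta t_{k-1}\rceil-1$ and $t_k=\beta t_{k-1}-d_k\in(0,1]$. The first digit splits $[0,t_{k-1})$ into the intervals $[c/\beta,(c+1)/\beta)$ with $0\le c<d_k$, each mapped by $T$ onto $[0,1)$, and the interval $[d_k/\beta,t_{k-1})$, mapped onto $[0,t_k)$. By induction, $C_{[d_1,\dots,d_k]}=[1-t_k\beta^{-k},1)$, and $T^k$ maps this interval affinely onto $[0,t_k)$. It follows that
\[
V=\{[d_1,\dots,d_{k-1},c]: k\ge1,\ 0\le c<d_k\}
\]
consists of full strings and has property (1). In particular $V$ is infinite. It contains $[0]$, and it has fewer than $\beta$ strings of each length.

Let $W$ consist of $[0]$ and all strings $s_1s_2s_3s_4$ with $s_i\in V$ and $s_1\ne[0]$. Then (1) and (2) hold. Take distinct $s,s'\in V\setminus\{[0]\}$. The full strings $ss'$ and $s's$ have equal length and disjoint cylinders, so we may name them $u_1,u_{-1}$ in such a way that $v(u_1)>v(u_{-1})$. Then (3) holds with $w_{\xi,\xi'}=u_\xi u_{\xi'}$, $\theta=(v(u_1)-v(u_{-1}))/2$ and $\theta'=\theta\beta^{-|u_1|}$.
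\end{proof}

We call the elements of $W$ \emph{blocks}. The four blocks in (3) are \emph{special} and the others are \emph{ordinary}. A \emph{history} is a finite, possibly empty, concatenation of blocks. We write
\[
p(w)=\beta^{-|w|},\qquad q=4\beta^{-\ell},\qquad \overline\ell=\sum_{w\in W}|w|p(w).
\]
By (1), the expansion of each $x\in[0,1)$ splits uniquely into blocks $w_1(x),w_2(x),\dots$. Every sequence of blocks arises in this way, because the closure of $C_{uw}$ lies in $C_u$ for each history $u$ and block $w$. Under Lebesgue measure the blocks are independent with law $p$.

In the next proof we identify a limiting frequency without computing it, by showing that it is the same on a set of positive measure. This device is used by Vandehey \cite{Vandehey} for continued fractions.

\begin{lem}\label{lem:criterion}
Suppose that each finite sequence of blocks $z_1,\dots,z_k$ occurs in $w_1(x),w_2(x),\dots$ with limiting frequency $p(z_1)\cdots p(z_k)$, and that $\frac1n\sum_{i\le n}|w_i(x)|\to\overline\ell$. Then $x$ is $\beta$-normal.
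\end{lem}

\begin{proof}
Fix a string $s$ of length $k$. The number of occurrences of $s$ that begin inside $w_i$ is a function $g(w_i,\dots,w_{i+k-1})$ lying between $0$ and $|w_i|$. Let $\overline g$ be its mean under the product of $k$ copies of $p$. By Fatou's lemma, the averages of $g$ along $x$ have lower limit at least $\overline g$, and the averages of $|w_i|-g$ have lower limit at least $\overline\ell-\overline g$. The sum of the two averages tends to $\overline\ell$, so the first tends to $\overline g$. Hence $s$ has limiting frequency $\overline g/\overline\ell$ among the digits of $x$.

This number does not depend on $x$. Lebesgue almost every point both satisfies the hypotheses and is $\beta$-normal, so $\overline g/\overline\ell=\mu(C_s)$.
\end{proof}

Define $h$ on $W$ by $h(w_{\xi,\xi'})=-\xi\xi'$, with $h=0$ on ordinary blocks. For real $t$ we have
\begin{align}
\sum_{w\text{ special}}p(w)e(tv(w))&=q\,e(tv_*)\cos(2\pi\theta t)\cos(2\pi\theta't),\label{eq:cos}\\
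\sum_{w\text{ special}}p(w)h(w)e(tv(w))&=q\,e(tv_*)\sin(2\pi\theta t)\sin(2\pi\theta't).\label{eq:sin}
\end{align}
Consequently the function $H(t)=\int_0^1h(w_1(y))e(ty)\,dy$ is given by
\[
H(t)=q\,e(tv_*)\sin(2\pi\theta t)\sin(2\pi\theta't)\int_0^1e(t\beta^{-\ell}y)\,dy .
\]
In particular,
\begin{equation}\label{eq:Hbound}
H(t)=O(\min\{t,1/t\})\qquad\text{for }t>0,
\end{equation}
and $H(t)/t^2\to4\pi^2q\theta\theta'>0$ as $t\to0$. We fix $\delta\in(0,1)$ such that $\operatorname{Re}H>0$ on $(0,\delta]$.

With \eqref{eq:amgm} in mind, we also put
\[
S(t)=\frac{\sin^2(2\pi\theta t)+\sin^2(2\pi\theta't)}{2},\qquad D_K(t)=\sum_{k=1}^KS(t\beta^k).
\]
Since $S(t)\ge2\|2\theta t\|^2$ and $\theta\in\mathbb Q(\beta)$, Pisot's theorem shows that for $t\neq0$,
\begin{equation}\label{eq:pisot}
\lim_{K\to\infty}D_K(t)=\infty\quad\text{unless $\beta$ is a Pisot number and $t\in\mathbb Q(\beta)$.}
\end{equation}

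\section{Building a biased measure}\label{sec:measure}

Until the end of Section \ref{sec:typical}, we fix $\alpha>1$ and a sequence $(\lambda_n)_{n\ge0}$ with $\lambda_0\ge1$ whose ratios $\lambda_{n+1}/\lambda_n$ are bounded and at least $\alpha$. We assume that one of the following holds.
\begin{itemize}
\item \emph{Case I:} $\beta$ is not a Pisot number.
\item \emph{Case II:} $\beta$ is a Pisot number, $\lambda_n=\alpha^{n+1}$, and $\log\alpha/\log\beta\notin\mathbb Q$.
\item \emph{Case III:} $\beta$ is a Pisot number, $\lambda_n=\alpha^{n+1}$, $\log\alpha/\log\beta\in\mathbb Q$, and $\alpha\notin\mathbb Q(\beta)$.
\end{itemize}

Choose a positive integer $L$, depending only on $\alpha$ and $\beta$, such that $A=\alpha^L$ satisfies
\begin{equation}\label{eq:A}
A\ge\beta\qquad\text{and}\qquad\frac1{A-1}<1-\frac1\alpha .
\end{equation}
In Case III we also require that $A$ be an integer power of $\beta$. For $j\ge0$, let $\Lambda_j=\lambda_{Lj}$, and let $m_j$ be the positive integer with
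\[
\delta/\beta<\Lambda_j\beta^{-m_j}\le\delta .
\]
Then $1\le m_{j+1}-m_j\le G$ for some constant $G$.

Fix $r\in(0,1)$. We define a probability measure $\nu$ on $[0,1)$ by choosing blocks one after another. If the history so far is $u$, then the next block equals $w$ with probability
\begin{equation}\label{eq:rule}
\begin{cases}
p(w)\bigl(1+r\,h(w)\cos(2\pi\Lambda_jv(u))\bigr),&\text{if }|u|=m_j\text{ for some }j,\\
p(w),&\text{otherwise.}
\end{cases}
\end{equation}
The bias only moves mass among four blocks of equal length. So these are positive numbers with sum $1$, and the lengths $|w_i|$ remain independent, with the same law as under Lebesgue measure. Let
\[
R=\{|w_1w_2\cdots w_i|: i\ge0\}
\]
be the random set of block boundaries. Length $1$ has positive probability, so the renewal theorem \cite{EFP} gives
\begin{equation}\label{eq:renewal}
\nu(m\in R)\to1/\overline\ell\qquad\text{as }m\to\infty .
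\end{equation}

Let $\tau_n$ be the least element of $R$ that is at least $n$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by the history of length $\tau_n$. For $n\geq 0$, its atoms are intervals $C_u$ of length at most $\beta^{-n}$, where $u$ consists of at most $n$ blocks.

\begin{lem}\label{lem:dimension}
Every Borel set of positive $\nu$-measure has Hausdorff dimension at least $1-\log(1+r)/\log\beta$.
\end{lem}

\begin{proof}
The $\nu$-measure of an atom of $\mathcal F_n$ is at most $(1+r)^n$ times its length. The atoms that meet an interval $I$ of length $\beta^{-n}$ have total length at most $3\beta^{-n}$, so $\nu(I)\le3(1+r)^n\beta^{-n}$. Now apply the mass distribution principle.
\end{proof}

We next describe the frequencies that we can control. Call a set of indices $j$ \emph{$\epsilon$-small} if it is finite (in Case I), or if it has upper density at most $\epsilon$ (in Cases II and III). This property is unaffected by translation, and the union of an $\epsilon$-small set and an $\epsilon'$-small set is $(\epsilon+\epsilon')$-small.

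Let $\eta=(\eta_j)$ be a real sequence, defined for all large $j$. We say that $\eta$ is \emph{diffuse} if for all $B,\epsilon>0$ there is a $K$ such that
\[
D_K(\eta_j\beta^{-m_j})\ge B\qquad\text{for all $j$ outside an $\epsilon$-small set.}
\]
We say that $\eta$ is \emph{good} if the sequence
\begin{equation}\label{eq:zeta}
\zeta_j=\eta_j+\sum_{i\ge1}\sigma_i\Lambda_{j-i}
\end{equation}
is diffuse for each fixed choice of $\sigma_i\in\{0,1,-1\}$ with only finitely many non-zero terms. A good sequence is in particular diffuse.

\begin{lem}\label{lem:good}
The following sequences, indexed by $j$, are good.
\begin{enumerate}
\item $\eta_{j+i}\pm\Lambda_j$, where $\eta$ is good and $i\ge1$.
\item $\sum_{i=0}^k\sigma'_i\Lambda_{j+i}$, where the $\sigma'_i\in\{0,1,-1\}$ are not all zero.
\item $\lambda_{Lj+n}+\Lambda_j$ for any integer $n$, and $\lambda_{Lj+n}-\Lambda_j$ for any integer $n\ne0$.
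\end{enumerate}
\end{lem}

\begin{proof}
Adding a fixed signed sum of $\Lambda_{j-1},\Lambda_{j-2},\dots$ to the sequence in (1) gives $\zeta_{j+i}$ for some $\zeta$ of the form \eqref{eq:zeta}, and $\zeta$ is diffuse. Since $0\le S\le1$, we have
\[
D_K(\zeta_{j+i}\beta^{-m_j})\ge D_K(\zeta_{j+i}\beta^{-m_{j+i}})-iG .
\]
So $(\zeta_{j+i})_j$ is diffuse too, and (1) follows.

Now let $\eta$ be as in (2) or (3), let $\zeta$ be as in \eqref{eq:zeta}, and put $t_j=\zeta_j\beta^{-m_j}$. Note that $\sum_{i\ge1}\Lambda_{j-i}\le\Lambda_j/(A-1)$. In (2), the largest term of $\zeta_j$ therefore dominates the others, and in (3) we have $|\eta_j|\ge(1-1/\alpha)\Lambda_j$. In both situations \eqref{eq:A} shows that $|\zeta_j|/\Lambda_j$ is bounded away from $0$, and it is clearly bounded above. Thus the $t_j$ lie in a compact subset of $\mathbb R\setminus\{0\}$. In Cases II and III we have, moreover, $\zeta_j=\kappa A^j$ for a constant $\kappa\ne0$.

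\emph{Case I.} By \eqref{eq:pisot}, the open sets $\{t: D_K(t)>B\}$ increase with $K$ and cover $\mathbb R\setminus\{0\}$. One of them contains all the $t_j$.

\emph{Case II.} As $\log A/\log\beta$ is irrational, the numbers $\log|t_j|/\log\beta$ are equidistributed in a closed interval $I$ of length $1$. By \eqref{eq:pisot}, the closed sets $\{y\in I: D_K(\beta^y)\le B\}$ decrease to a countable set, so one of them has Lebesgue measure at most $\epsilon$. An equidistributed sequence visits that set with upper density at most $\epsilon$. Since $D_K$ is even, $\zeta$ is diffuse.

\emph{Case III.} Here $A^j\beta^{-m_j}$ is a power of $\beta$ that does not depend on $j$. By \eqref{eq:pisot}, it is enough to show that $\kappa\notin\mathbb Q(\beta)$. In (2) this holds because $\kappa$ is a non-zero element of $\alpha\mathbb Q(\beta)$. In (3) we have $\kappa=\alpha^{n+1}+c\alpha$, where $c=\pm1+\sum_i\sigma_iA^{-i}$ is a non-zero element of $\mathbb Q(\beta)$.

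Let $d\ge2$ be the least positive integer with $\alpha^d\in\mathbb Q(\beta)$. All conjugates of $\alpha$ over $\mathbb Q(\beta)$ have modulus $\alpha$. So if $\alpha$ has degree $d'$ over this real field, then its norm is $\pm\alpha^{d'}$, which forces $d'=d$. Hence $1,\alpha,\dots,\alpha^{d-1}$ are linearly independent over $\mathbb Q(\beta)$. If $d\mid n$, then $\kappa$ is again a non-zero element of $\alpha\mathbb Q(\beta)$. If $d\nmid n$, then the coefficient of $\alpha$ in $\kappa$ is $c\neq0$. Either way $\kappa\notin\mathbb Q(\beta)$.
\end{proof}

\section{The phase cannot be predicted}\label{sec:phase}

For a history $u$, an integer $m\ge|u|$ and a real number $\omega$, let
\[
\Phi_u(m,\omega)=\mathbb E_\nu\bigl[\mathbf 1_{m\in R}\,e(\omega x_m)\bigm|C_u\bigr],
\]
and let $\Phi_u(m,\omega)=0$ if $m<|u|$. We omit $u$ when it is empty. For a sequence $\eta$, put
\[
\Psi_M(j,\eta)=\sup\bigl\{|\Phi_u(m,\eta_j)|: m_{j-1}<m\le m_j,\ |u|\le m_j-M\bigr\},
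\]
where an empty supremum is $0$. This lies in $[0,1]$ and does not increase with $M$. In this section we prove the following estimate.

\begin{thm}\label{thm:phase}
Let $\eta$ be good and let $\epsilon>0$. Then there is an $M$ such that $\Psi_M(j,\eta)\le\epsilon$ for all $j$ outside an $\epsilon$-small set.
\end{thm}

\subsection{Two lemmas for Theorem \ref{thm:phase}}

We will remove blocks from the end of the expansion one at a time, and keep track of the result with a random walk. Suppose we are given integers $n_0<m$ and numbers $S_n\in[0,1]$. The walk starts at $m$. At each step it draws a block $w$ with law $p$ and moves down by $|w|$, to a position $n$ say. If $n\le n_0$, the walk ends and we say that it \emph{escapes}. If $n>n_0$ and $w$ is special, then it is \emph{stopped} at $n$ with probability $S_n$. Otherwise it continues.

\begin{lem}\label{lem:walk}
For each $\epsilon>0$ there is a number $B(\epsilon)>0$, depending only on $\epsilon$ and $W$, such that the walk escapes with probability at most $\epsilon$ whenever $\sum_{n_0<n\le m-\ell}S_n\ge B(\epsilon)$.
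\end{lem}

\begin{proof}
Suppose the sum is at least $B>0$. For $n_0<y\le m$, let $f(y)$ be the probability that the walk visits $y$ and is not stopped there. The total probability of being stopped is
\[
\sum_{n_0<n\le m-\ell}f(n+\ell)\,q\,S_n\le1,
\]
so $f(y)\le1/(qB)$ for some $y$. The block $[0]$ is ordinary and has probability $1/\beta$, and hence $f(y)\ge\beta^{-k}f(y+k)$ for $0\le k\le m-y$. An escaping walk must step from one of these positions $y+k$ to a position below $y$. The probability of escape is therefore at most
\[
\sum_{k\ge0}\min\Bigl\{1,\frac{\beta^k}{qB}\Bigr\}\sum_{|w|>k}p(w).
\]
Because $\overline\ell<\infty$, this tends to $0$ as $B\to\infty$, by dominated convergence.
\end{proof}

Let $\Phi_u^*(n,\omega)=\max_\pm|\Phi_u(n,\omega\pm\Lambda_j)|$ if $n=m_j$ for some $j$, and let $\Phi_u^*(n,\omega)=0$ otherwise.

\begin{lem}\label{lem:step}
Suppose that $|u|\le n_0<m$ and $\sum_{n_0<n\le m-\ell}S(\omega\beta^{-n})\ge B(\epsilon)$. Then
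\[
|\Phi_u(m,\omega)|\le\epsilon+r\max_{n_0<n<m}\Phi^*_u(n,\omega).
\]
\end{lem}

\begin{proof}
Put $S_n=S(\omega\beta^{-n})$ and let $y>|u|$. We split the event $y\in R$ according to the block $w$ that ends at $y$. With $n=y-|w|$, we then have $n\in R$, $n\ge|u|$ and $x_y=x_n+\beta^{-n}v(w)$. By \eqref{eq:rule}, the contribution of $w$ to $\Phi_u(y,\omega)$ is
\[
p(w)\,e(\omega\beta^{-n}v(w))\Bigl(\Phi_u(n,\omega)+\frac r2h(w)\sum_\pm\Phi_u(n,\omega\pm\Lambda_j)\Bigr),
\]
where the sum over the signs is present only if $n=m_j$. We add up the four special blocks using \eqref{eq:cos} and \eqref{eq:sin}, and then apply \eqref{eq:amgm}. This gives
\begin{align*}
|\Phi_u(y,\omega)|\le{}&\sum_{w\text{ ordinary}}p(w)\,|\Phi_u(y-|w|,\omega)|\\
&+q(1-S_{y-\ell})\,|\Phi_u(y-\ell,\omega)|+qS_{y-\ell}\cdot r\,\Phi_u^*(y-\ell,\omega).
\end{align*}
The weights $p(w)$, $q(1-S_{y-\ell})$ and $qS_{y-\ell}$ have sum $1$ and describe one step of the walk from $y$. Start at $y=m$ and apply the inequality again to each term $|\Phi_u(n,\omega)|$ with $n>n_0$. After at most $m-n_0$ rounds, we have bounded $|\Phi_u(m,\omega)|$ by an average over the paths of the walk. An escaping path contributes at most $1$, and a path stopped at $n$ contributes $r\Phi_u^*(n,\omega)$. The claim now follows from Lemma \ref{lem:walk}.
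\end{proof}

\subsection{Proof of Theorem \ref{thm:phase}}

Say that $\rho\ge0$ is \emph{valid} if for every good $\eta$ and every $\epsilon>0$, there is an $M$ with $\Psi_M(j,\eta)\le\rho+\epsilon$ outside an $\epsilon$-small set. The number $1$ is valid. We will show that if $\rho$ is valid then so is $r\rho$. Then all powers of $r$ are valid, which proves the theorem.

Fix a good $\eta$ and $\epsilon>0$. As $\eta$ is diffuse, there is a $K$ such that
\begin{equation}\label{eq:first}
D_K(\eta_j\beta^{-m_j})\ge B(\epsilon/2)+G+\ell
\end{equation}
outside an $\epsilon/2$-small set. By Lemma \ref{lem:good}(1), the $2K$ sequences given by $\eta^{i,\pm}_j=\eta_{j+i}\pm\Lambda_j$, $1\le i\le K$, are good. We apply the validity of $\rho$ to each of them, with $\epsilon/(4K)$ in place of $\epsilon$. This yields an $M'\ge1$ such that, outside another $\epsilon/2$-small set,
\begin{equation}\label{eq:second}
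\Psi_{M'}(j-i,\eta^{i,\pm})\le\rho+\epsilon/2\qquad\text{for }1\le i\le K\text{ and both signs.}
\end{equation}

Let $M=M'+K$, and let $j$ be a large index satisfying \eqref{eq:first} and \eqref{eq:second}. Suppose that $m_{j-1}<m\le m_j$ and $|u|\le m_j-M$, and put $n_0=m_j-K-1\ge|u|$. The left side of \eqref{eq:first} is the sum of $S(\eta_j\beta^{-n})$ over $n_0<n<m_j$, and at most $G+\ell$ of these $n$ exceed $m-\ell$. So Lemma \ref{lem:step} applies with $\omega=\eta_j$ and with $\epsilon/2$ in place of $\epsilon$.

If $n_0<n<m$, then $\Phi_u^*(n,\eta_j)$ vanishes unless $n=m_{j-i}$ with $1\le i\le K$. In that case $|u|\le m_{j-i}-M'$ and $\eta_j\pm\Lambda_{j-i}=\eta^{i,\pm}_{j-i}$, so \eqref{eq:second} gives $\Phi_u^*(n,\eta_j)\le\rho+\epsilon/2$. Therefore
\[
\Psi_M(j,\eta)\le\epsilon/2+r(\rho+\epsilon/2)\le r\rho+\epsilon ,
\]
and $r\rho$ is valid. \qed

\section{Digit frequencies and Weyl sums}\label{sec:typical}

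We first check that the bias leaves no trace in the digit frequencies.

\begin{lem}\label{lem:normal}
We have $\nu(\mathcal N(\beta))=1$.
\end{lem}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:criterion}. By the strong law of large numbers, almost surely the average block length tends to $\overline\ell$ and $R$ has density $1/\overline\ell$. Fix blocks $z_1,\dots,z_k$ and let $z$ be their concatenation. Let $E_m$ be the event that $m\in R$ and that the next $k$ blocks are $z_1,\dots,z_k$, and put
\[
Y_m=\mathbf 1_{E_m}-\beta^{-|z|}\mathbf 1_{m\in R}.
\]
It is enough to prove that $\frac1N\sum_{m\le N}Y_m\to0$ almost surely.

For $m>m_0$, define $j=j(m)$ by $m_{j-1}<m\le m_j$. Given a history of length $m$, the probability of $E_m$ is $\beta^{-|z|}$ times a product of factors of the form
\[
1+r\,h(z_i)\cos\bigl(2\pi\Lambda_{j'}(x_m+\beta^{-m}v(z_1\cdots z_{i-1}))\bigr).
\]
There is one factor for each $i$ such that $m+|z_1\cdots z_{i-1}|$ equals some $m_{j'}$. These indices $j'$ are distinct, lie between $j$ and $j+|z|$, and do not depend on the history. Write the cosines as exponentials and expand the product. The term $1$ cancels against the second part of $Y_m$. Every other term is $e(\eta_jx_m)$ times a constant of modulus at most $1$, where $\eta$ belongs to a fixed finite list of sequences of the type in Lemma \ref{lem:good}(2). Summing over this list, we get
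\[
\bigl|\mathbb E_\nu[Y_m\mid C_u]\bigr|\le\sum_\eta\Psi_M(j(m),\eta)\qquad\text{whenever }|u|\le m-M.
\]
It follows that
\begin{equation}\label{eq:conditional}
\bigl|\mathbb E_\nu[Y_m\mid\mathcal F_{m-2M}]\bigr|\le\mathbf 1_{\tau_{m-2M}>m-M}+\sum_\eta\Psi_M(j(m),\eta).
\end{equation}

We average this over $m\le N$ and take the upper limit in $N$. The indicator vanishes unless position $m-2M$ lies inside a block of length greater than $M$, so almost surely it contributes at most $\sum_{|w|>M}|w|p(w)$. This tends to $0$ as $M\to\infty$. So does the contribution of the sum over $\eta$, by Theorem \ref{thm:phase}, since each $j$ corresponds to between $1$ and $G$ values of $m$.

Finally, $Y_m$ is measurable for $\mathcal F_{m+|z|}$. By \eqref{eq:lln}, for each $M$ the averages of $Y_m$ and of $\mathbb E_\nu[Y_m\mid\mathcal F_{m-2M}]$ almost surely differ by $o(1)$. Letting $M\to\infty$ finishes the proof.
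\end{proof}

The bias does appear in the Fourier transform of $\nu$.

\begin{lem}\label{lem:bias}
There are a constant $c_0>0$ and numbers $\epsilon_n\ge0$ such that
\[
\operatorname{Re}\widehat\nu(\lambda_n)\ge c_0\mathbf 1_{L\mid n}-\epsilon_n\qquad\text{for all }n\ge0,
\]
and $\frac1N\sum_{n<N}\epsilon_n\to0$. In Case I we even have $\epsilon_n\to0$.
\end{lem}

\begin{proof}
Define $\nu_J$ in the same way as $\nu$, but with the bias in \eqref{eq:rule} applied only for $j<J$. Then $\nu_0$ is Lebesgue measure. Also $\nu_J$, $\nu_{J+1}$ and $\nu$ agree on $\mathcal F_{m_J}$, so $\nu_J\to\nu$ weakly.

The measures $\nu_J$ and $\nu_{J+1}$ differ only on those atoms of $\mathcal F_{m_J}$ where $m_J\in R$. On such an atom, write $x=x_{m_J}+\beta^{-m_J}y$. The variable $y$ is uniform on $[0,1)$ under $\nu_J$, and it has density $1+r\,h(w_1(y))\cos(2\pi\Lambda_Jx_{m_J})$ under $\nu_{J+1}$. Summing the differences $\widehat\nu_{J+1}-\widehat\nu_J$, we obtain
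\begin{equation}\label{eq:telescope}
\widehat\nu(\omega)=\widehat\nu_0(\omega)+\frac r2\sum_{J\ge0}H(\omega\beta^{-m_J})\sum_\pm\Phi(m_J,\omega\pm\Lambda_J).
\end{equation}

Take $\omega=\lambda_{Lj+i}$, with $0\le i<L$ fixed, and write $J=j+g$. We have $\widehat\nu_0(\omega)\to0$ as $j\to\infty$. The ratio $\omega/\Lambda_J$ is at most $A^{1-g}$ if $g>0$, and at least $A^{-g}$ if $g\le0$. So \eqref{eq:Hbound} gives
\begin{equation}\label{eq:dominated}
H(\omega\beta^{-m_J})=O(A^{-|g|})
\end{equation}
uniformly in $j$. For fixed $g$ and a fixed sign, the frequency
\[
\omega\pm\Lambda_J=\lambda_{LJ+i-Lg}\pm\Lambda_J
\]
is a good sequence in $J$ by Lemma \ref{lem:good}(3), unless $i=g=0$ and the sign is negative. Apart from this exception, Theorem \ref{thm:phase} with $u$ empty shows that $|\Phi(m_J,\omega\pm\Lambda_J)|$ tends to $0$ in Ces\`aro mean, and in Case I that it tends to $0$. By \eqref{eq:dominated}, the same is true of the sum of the absolute values of all these terms in \eqref{eq:telescope}.

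The exceptional term occurs only when $i=0$, and it equals
\[
\frac r2H(\Lambda_j\beta^{-m_j})\,\Phi(m_j,0)=\frac r2H(\Lambda_j\beta^{-m_j})\,\nu(m_j\in R).
\]
Since $\operatorname{Re}H$ has a positive minimum on $[\delta/\beta,\delta]$, it follows from \eqref{eq:renewal} that the real part of this term is at least some $c_0>0$ for all large $j$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lacunary}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:lacunary}]
Rename the given sequence $(\lambda'_k)$, and let $\alpha>1$ be a lower bound for its ratios. We may discard finitely many terms, and so assume that $\lambda_k'\ge1$. By inserting a geometric progression into each large gap, we enlarge it to a sequence $(\lambda_n)$ with all ratios in $[\alpha,\alpha^2]$. Write $\lambda'_k=\lambda_{n_k}$. Some residue class modulo $L$ contains $n_k$ for a set of $k$ of positive upper density. After discarding fewer than $L$ initial terms of $(\lambda_n)$ and renumbering, we may assume that it is the class of $0$.

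We are now in Case I, and Lemma \ref{lem:bias} gives
\[
\limsup_{N\to\infty}\ \operatorname{Re}\int\frac1N\sum_{k\le N}e(\lambda'_kx)\,d\nu(x)>0.
\]
If $(\lambda'_kx)$ were uniformly distributed for $\nu$-almost every $x$, these integrals would tend to $0$ by dominated convergence. So uniform distribution fails on a set of positive $\nu$-measure. By Lemmas \ref{lem:normal} and \ref{lem:dimension}, the $\beta$-normal points at which it fails form a set of dimension at least $1-\log(1+r)/\log\beta$. Now let $r\to0$.
\end{proof}

For the positive half of Theorem \ref{thm:main} we need one more lemma. Its case $c=k=1$ is the theorem of Bertrand-Mathis. To remove denominators we pass to a finite extension and use Pyatetski\u\i-Shapiro's principle that a bounded loss in an upper bound is harmless, as is done for continued fractions in \cite{Vandehey}.

\begin{lem}\label{lem:pisot}
Let $\beta$ be a Pisot number and let $x\in\mathcal N(\beta)$. Then $(c\beta^{kn}x)_n$ is uniformly distributed modulo $1$ for every non-zero $c\in\mathbb Q(\beta)$ and every integer $k\ge1$.
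\end{lem}

\begin{proof}
First let $c\in\mathbb Z[\beta]$ be non-zero. The trace of $c\beta^n$ is an integer, so $\|c\beta^n\|$ decays exponentially. Since $c\beta^nx=\sum_ia_i\,c\beta^{n-i}$, we can approximate $e(c\beta^nx)$ by a fixed function of $a_{n-M},\dots,a_{n+M}$, with an error that tends to $0$ as $M\to\infty$, uniformly in $x$ and $n>M$. So the averages of $e(c\beta^nx)$ converge, to the same limit for all $x\in\mathcal N(\beta)$. By Weyl's metric theorem they tend to $0$ for Lebesgue almost every $x$, and hence this limit is $0$.

Now let $d$ be the degree of $\beta$, let $Q$ be a positive integer, and put
\[
y_n=\frac xQ\,(\beta^n,\beta^{n+1},\dots,\beta^{n+d-1})\in\mathbb R^d/\mathbb Z^d .
\]
By the first paragraph and Weyl's criterion, $(Qy_n)$ is equidistributed in the torus. We also have $y_{n+1}=Py_n$, where $P$ is the companion matrix of $\beta$.

Let $\pi$ be any weak limit of the empirical measures of $(y_{kn})_n$. It is invariant under $P^k$, and its image under multiplication by $Q$ is at most $k$ times Haar measure. Multiplication by $Q$ takes null sets to null sets, so $\pi$ is absolutely continuous. The matrix $P^k$ is non-singular and has no root of unity as an eigenvalue, so it is ergodic for Haar measure. Therefore $\pi$ is Haar measure, and $(y_{kn})$ is equidistributed. This proves the lemma for all non-zero $c\in Q^{-1}\mathbb Z[\beta]$, and $Q$ was arbitrary.
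\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:condition} holds, say with $\alpha^l=\beta^k$, and let $x\in\mathcal N(\beta)$. For each $0\le i<l$, the sequence $\alpha^{ln+i}x=\alpha^i\beta^{kn}x$ is uniformly distributed by Lemma \ref{lem:pisot}. Hence $x\in\mathcal U(\alpha)$.

Suppose that \eqref{eq:condition} fails. If $\beta$ is not a Pisot number, we apply Theorem \ref{thm:lacunary}. Otherwise the sequence $\lambda_n=\alpha^{n+1}$ falls under Case II or Case III. By Lemma \ref{lem:bias}, the averages of $\operatorname{Re}\widehat\nu(\alpha^n)$ have lower limit at least $c_0/L$, and so $\nu(\mathcal U(\alpha))<1$. By Lemmas \ref{lem:normal} and \ref{lem:dimension}, the set $\mathcal N(\beta)\setminus\mathcal U(\alpha)$ has dimension at least $1-\log(1+r)/\log\beta$ for every $r\in(0,1)$. Its dimension is therefore $1$.
\end{proof}

\begin{rem}\label{rem:reverse}
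If $\beta$ is not a Pisot number, then also $\mathcal U(\alpha)\not\subset\mathcal N(\beta)$ for every $\alpha>1$. This needs only known ideas (compare \cite{ARW} for integer $\alpha$).

If $\beta^k$ and $\beta^{k+1}$ were both Pisot numbers, then any conjugate $\beta'$ of the algebraic integer $\beta$ with $|\beta'|\ge1$ would have the same $k$th and $(k+1)$st powers as $\beta$, and so would equal $\beta$. We can therefore take $k$ as large as we like with $\gamma=\beta^k$ not a Pisot number. Let $x=\sum_{i\ge1}b_i\gamma^{-i}$, where the $b_i\in\{0,1\}$ are independent fair bits. For large $k$ this series is the $\beta$-expansion of $x$, and the digit $0$ has lower frequency at least $1-1/k>\mu(C_{[0]})$. So $x\notin\mathcal N(\beta)$.

By a theorem of Salem \cite[Chapter IV]{Salem}, the function $\varphi(t)=\mathbb E\,e(tx)$ tends to $0$ as $|t|\to\infty$. Fix an integer $l\ne0$ and put $i_n=\lfloor n\log\alpha/\log\gamma\rfloor$. Up to an error $O(|l|\gamma^{-M})$, the variable $e(l\alpha^nx)$ depends only on the first $i_n+M$ bits. Its conditional mean given the first $i_n-M$ bits has modulus at most $\sup_{|t|\ge\gamma^M}|\varphi(t)|$. Applying \eqref{eq:lln} and letting $M\to\infty$, we find that $x\in\mathcal U(\alpha)$ almost surely.
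\end{rem}

\section{Further questions}

Our construction moves $(\beta^nx)$ only slightly away from uniform distribution, and the proof of Theorem \ref{thm:phase} depends on the bias having strength less than $1$. One could ask for a more drastic failure. If $\beta$ is not a Pisot number, is there a $\beta$-normal $x$ for which $(\beta^nx)$ is not even dense modulo $1$?

Lacunarity enters through Lemma \ref{lem:good}, where it prevents cancellation among the frequencies, and through the fact that a positive proportion of the terms can be biased. For which more slowly growing sequences does Theorem \ref{thm:lacunary} remain true?

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz, and Z. Wang, \emph{Pointwise normality and Fourier decay for self-conformal measures}, Adv. Math. \textbf{393} (2021), 108096.

\bibitem{AF} J. Almarza and S. Figueira, \emph{Normality in non-integer bases and polynomial time randomness}, J. Comput. System Sci. \textbf{81} (2015), 1059--1087.

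\bibitem{BM86} A. Bertrand-Mathis, \emph{D\'eveloppement en base $\theta$, r\'epartition modulo un de la suite $(x\theta^n)_{n\ge0}$, langages cod\'es et $\theta$-shift}, Bull. Soc. Math. France \textbf{114} (1986), 271--323.

\bibitem{BM95} A. Bertrand-Mathis, \emph{Nombres normaux dans diverses bases}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 1205--1222.

\bibitem{BM96} A. Bertrand-Mathis, \emph{Nombres normaux}, J. Th\'eor. Nombres Bordeaux \textbf{8} (1996), 397--412.

\bibitem{BMPe} G. Brown, W. Moran, and C. E. M. Pearce, \emph{Riesz products and normal numbers}, J. London Math. Soc. (2) \textbf{32} (1985), 12--18.

\bibitem{BMPo} G. Brown, W. Moran, and A. D. Pollington, \emph{Normality to non-integer bases}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1241--1244.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics, vol. 193, Cambridge University Press, 2012.

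\bibitem{Cassels} J. W. S. Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. \textbf{7} (1959), 95--101.

\bibitem{DKS} K. Dajani, C. Kraaikamp, and B. Solomyak, \emph{The natural extension of the $\beta$-transformation}, Acta Math. Hungar. \textbf{73} (1996), 97--109.

\bibitem{EFP} P. Erd\H{o}s, W. Feller, and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{MP} W. Moran and A. D. Pollington, \emph{The discrimination theorem for normality to non-integer bases}, Israel J. Math. \textbf{100} (1997), 339--347.

\bibitem{Renyi} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

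\bibitem{Salem} R. Salem, \emph{Algebraic numbers and Fourier analysis}, D. C. Heath, Boston, 1963.

\bibitem{Schmidt} W. M. Schmidt, \emph{On normal numbers}, Pacific J. Math. \textbf{10} (1960), 661--672.

\bibitem{Vandehey} J. Vandehey, \emph{Non-trivial matrix actions preserve normality for continued fractions}, Compos. Math. \textbf{153} (2017), 274--293.

\bibitem{Wall} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\end{thebibliography}

\end{document}
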